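\documentclass[aps,prl,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\nn{\nonumber}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\tr{\mathrm{tr}\,}
\def\kspp{K_S\pi^+\pi^-}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}

\begin{document}

\title{Measurement of the $\mathbf{D^0-\bar{D}^0}$ mixing parameters
  without strong phase input}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that flavor tagged decays to a single three-body mode, such
  as $D\to\kspp$, determine all four $D^0-\bar{D}^0$ mixing parameters
  from the terms linear in the decay time, with neither an amplitude
  model nor a measurement of strong phases. The yields and time slopes
  at different points of the Dalitz plot obey one quadratic relation.
  Its coefficients give $x^2$, $y^2$ and $|q/p|$ in closed form, even
  for arbitrary direct CP violation. The efficiency may be unknown,
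  provided that it factorizes in decay time and Dalitz position. We
  construct an estimator which, for a large number $N$ of events,
  reaches the Cram\'er--Rao bound for smooth but otherwise unknown
  amplitudes. It is free of the error floor that charm threshold data
  impose on binned methods. For an idealized Dalitz plot we find
  $\sigma(x)=2.2/\sqrt{N}$, against $1.4/\sqrt{N}$ if every strong
  phase were known exactly.
\end{abstract}

\maketitle

The mass and width differences of the neutral $D$ mesons are now both
known to be nonzero. The latest LHCb combination~\cite{LHCb26}
corresponds to $|x|=(4.2^{+0.4}_{-0.5})\times10^{-3}$ and
$|y|=(6.18^{+0.17}_{-0.18})\times10^{-3}$, and shows no CP violation
in mixing. In this letter we describe how a very large sample of one
decay mode can fix all the mixing parameters with no hadronic input.

The Standard Model mixing phases are estimated to be a few
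milliradians~\cite{KS}, so that larger values would point to New
Physics. The measured asymmetries are products of these phases with
$x$ or $y$. Of the two, $x$ is much less well known, because at first
order it enters CP conserving rates only multiplied by the sine of a
strong phase.

This difficulty has been met in three ways. The strong phases of
$D\to\kspp$ may be taken from an amplitude model~\cite{model}, whose
error is hard to assess. They may instead be averaged over
bins~\cite{BPV,TW} and measured at charm threshold~\cite{BES}. The
bin-flip version of this approach~\cite{flip}, whose binning was
recently optimized~\cite{BJM}, gives the best value of
$x$~\cite{LHCb21}, but the threshold errors do not decrease as the
mixing sample grows. Finally, Sinha {\it et al.}~\cite{Sinha} showed
that both inputs can be avoided by combining a doubly Cabibbo
suppressed (DCS) mode with a CP eigenstate. Their solution stays
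accurate for a small mixing phase $\phi$. However, it takes $x^2+y^2$
and $|q/p|$ from effects of second order in the mixing, and it assumes
that the decay amplitudes conserve CP.

We show that the first order terms are sufficient. At each point of a
Dalitz plot the $D^0$ and $\bar{D}^0$ rates provide two slopes in
time, while only one phase is unknown. Eliminating this phase leaves a
relation whose coefficients are the same at every point. It determines
$x^2$, $y^2$ and $|q/p|$ whatever the direct CP violation, and $\phi$
then follows from CP conjugate points. We also find the smallest
errors possible when the phases are unknown, and an estimator that
attains them. We know of no earlier method that does this without a
model or external phases.

Several ingredients have precedents. The relation we use is a form of
the identity $C^2+S^2+A_{\Delta\Gamma}^2=1$ of $B_s$
decays~\cite{DFN}, and the same pointwise constraint has been imposed
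on threshold data in an unbinned study of the angle
$\gamma$~\cite{GMSSZ}. In quantum optics, a detector has been
calibrated from the ellipsoid of its responses to unknown
states~\cite{Zhang}. Our sums over pairs of events are a standard
means of estimating quadratic functionals of a density~\cite{BR}.

We assume CPT invariance, choose $CP|D^0\rangle=|\bar{D}^0\rangle$,
and write the mass eigenstates as $p|D^0\rangle\pm q|\bar{D}^0\rangle$,
with $x=(M_1-M_2)/\Gamma$ and $y=(\Gamma_1-\Gamma_2)/2\Gamma$. Let
\begin{equation*}
  z=y+ix,\qquad q/p=\rho\,e^{i\phi},\qquad \tau=\Gamma t .
\end{equation*}
Let $f$ be one point of the Dalitz plot, and let $A$ and $\bar{A}$ be
the amplitudes for $D^0\to f$ and $\bar{D}^0\to f$. The bar changes
only the initial state, and no relation among the amplitudes is
assumed. The two tagged rates are $e^{-\tau}|a|^2$ and
$e^{-\tau}|\bar{a}|^2$, where
\begin{align}
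  a(\tau)&=A\cosh\frac{z\tau}{2}-\frac{q}{p}\bar{A}\sinh\frac{z\tau}{2},\nn\\
  \bar{a}(\tau)&=\bar{A}\cosh\frac{z\tau}{2}-\frac{p}{q}A\sinh\frac{z\tau}{2}.
  \label{eq:evol}
\end{align}
The same equations evolve the pair $(a,\bar{a})$ from any starting
time $\tau_0$. We may therefore expand
\begin{equation*}
  |a(\tau)|^2=X+Y(\tau-\tau_0)+Z(\tau-\tau_0)^2+\cdots,
\end{equation*}
and likewise for $|\bar{a}|^2$. With $X=|a(\tau_0)|^2$,
$\bar{X}=|\bar{a}(\tau_0)|^2$ and
$W=e^{i\phi}a^*(\tau_0)\,\bar{a}(\tau_0)$, we find
\begin{align}
  Y&=-\rho\,(y\,\re W-x\,\im W),\nn\\
  \bar{Y}&=-\rho^{-1}(y\,\re W+x\,\im W),\label{eq:Y}\\
  4Z&=(y^2-x^2)X+\rho^2|z|^2\bar{X},\nn\\
  4\bar{Z}&=(y^2-x^2)\bar{X}+\rho^{-2}|z|^2X.\label{eq:Z}
\end{align}
Since $xy\neq0$, Eqs.~(\ref{eq:Y}) can be inverted,
\begin{equation}
  \label{eq:W}
  W=-\frac{(x-iy)\,Y/\rho+(x+iy)\,\rho\bar{Y}}{2xy}.
\end{equation}
But $|W|^2=X\bar{X}$, so that at every point $f$,
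\begin{equation}
  \label{eq:ellipse}
  \frac{(Y/\rho+\rho\bar{Y})^2}{4y^2}
  +\frac{(Y/\rho-\rho\bar{Y})^2}{4x^2}=X\bar{X}.
\end{equation}
This relation is exact. The normalized slopes
$(Y,\bar{Y})/\sqrt{X\bar{X}}$ of all final states lie on one ellipse,
and the strong and weak phases only move a point along it.

Let us write the left side of Eq.~(\ref{eq:ellipse}) as
$\bY^TG\,\bY$, with $\bY=(Y,\bar{Y})^T$ and $G$ symmetric. Then
$\rho^2G_{11}=\rho^{-2}G_{22}=|z|^2/4x^2y^2$ and
$G_{12}=(x^2-y^2)/4x^2y^2$, which gives
\begin{gather}
  \Big|\frac{q}{p}\Big|^4=\frac{G_{22}}{G_{11}},\qquad
  x^2=\frac{1}{2(\sqrt{G_{11}G_{22}}-G_{12})},\nn\\
  y^2=\frac{1}{2(\sqrt{G_{11}G_{22}}+G_{12})}.
  \label{eq:sol}
\end{gather}
The phase $\phi$ does not appear, and nothing is singular in the CP
conserving limit.

We first show that $G$ can be found without knowing the efficiency, if
the latter is a product $\epsilon_1(f)\,\epsilon_2(\tau)$. The factor
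$\epsilon_1$ cancels in Eq.~(\ref{eq:ellipse}), and need not be
symmetric across the Dalitz plot. A ratio $c$ between the production
and tagging rates of the two flavors only replaces $\rho$ by
$\rho\sqrt{c}$. It must be calibrated to measure $|q/p|$, but does not
affect $x$ or $y$.

Take $\tau_0$ and $\sigma_\tau^2$ to be the mean and variance of the
distribution proportional to $\epsilon_2(\tau)e^{-\tau}$. The two
event counts then measure $\bX=(X,\bar{X})^T$. Weighting each event by
$w(\tau)=(\tau-\tau_0)/\sigma_\tau^2$ gives $Y$ plus a fixed multiple
of $Z$, and an error in $\tau_0$ adds a fixed multiple of $X$. By
Eqs.~(\ref{eq:Z}), the two weighted counts therefore measure
\begin{equation}
  \bY'=\bY+L\bX ,
\end{equation}
where the $2\times2$ matrix $L$ does not depend on $f$. We leave $L$
free. An error in $\sigma_\tau^2$ or in $\Gamma$ rescales $x$ and $y$
by only the same relative amount. We have dropped the contribution of
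$Z$ to the counts, and that of the cubic terms to $\bY'$. These are of
relative order $|z|^2/d^2$, where
\begin{equation*}
  d=\frac{2\sqrt{X\bar{X}}}{X+\bar{X}} .
\end{equation*}
They amount to about $10^{-4}$ for $d$ of order one, and are neglected
from here on. The four observables at each point thus lie on the cone
\begin{equation}
  \label{eq:cone}
  Q\equiv(\bY'-L\bX)^TG\,(\bY'-L\bX)-X\bar{X}=0 .
\end{equation}

The data determine this cone uniquely if the values of
$\lambda(f)=e^{i\phi}\bar{a}(\tau_0)/a(\tau_0)$ cover an open set of
the complex plane. This is so if the modulus and phase of $\lambda$
have independent gradients anywhere in the Dalitz plot. To prove
uniqueness, note that $(\bX,\bY')$ is an invertible linear function of
\begin{equation*}
  (X,\bar{X},W,W^*)=X\,(1,\lambda\lambda^*,\lambda,\lambda^*).
\end{equation*}
The ten products of $1$, $\lambda\lambda^*$, $\lambda$ and $\lambda^*$
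give the nine monomials $\lambda^j\lambda^{*k}$ with $0\le j,k\le2$.
These are linearly independent on any open set. Hence, up to a factor,
exactly one quadratic form vanishes on the data. Completing the square
in $\bY'$ gives $L$. Requiring the remainder to be $-X\bar{X}$ fixes
the factor, and with it $G$. The absence of $X^2$ and $\bar{X}^2$ from
the remainder provides two checks.

We next obtain $\phi$. Once $x$, $y$, $\rho$ and $L$ are known,
Eq.~(\ref{eq:W}) gives $W$ at each point. This fixes
$(a,e^{i\phi}\bar{a})$ up to a common phase. The evolution of this
pair involves only $z$ and $\rho$, so it can be run back to $\tau=0$
to give $W_0(f)=e^{i\phi}A^*\bar{A}$. A mixing phase has meaning only
relative to the decay amplitudes, and for this step alone we take them
to conserve CP. Then $A^*\bar{A}$ is complex conjugated on passing to
the CP conjugate point $\bar{f}$, and
\begin{equation}
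  \label{eq:phi}
  2\phi=\arg\big[W_0(f)\,W_0(\bar{f})\big].
\end{equation}
No ratio of small quantities occurs as $\phi\to0$. Any dependence of
the right side on $f$ would reveal direct CP violation. On the
symmetry axis of the Dalitz plot $f$ is a CP eigenstate with a known
eigenvalue $\eta$, and $W_0=\eta\,e^{i\phi}|A|^2$ distinguishes $\phi$
from $\phi+\pi$. The strong phase difference at every point is
obtained as a by-product.

Eqs.~(\ref{eq:sol}) leave two signs open. One is a convention, since
$(x,y,\phi)\to(-x,-y,\phi+\pi)$ merely relabels the eigenstates. The
other is the two-fold ambiguity $(x,\phi)\to(-x,-\phi)$. No analysis
of tagged rates with free phases can remove it, because together with
$(A,\bar{A})\to(A^*,\bar{A}^*)$ it simply conjugates
Eqs.~(\ref{eq:evol}). The known sign of $x/y$~\cite{LHCb21} settles
it.

In practice the Dalitz plot must be divided into cells. From now on
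$X$, $\bar{X}$, $\bY$ and $W$ denote efficiency weighted integrals
over a cell, normalized so that $X$ and $\bar{X}$ are the expected
yields. Eq.~(\ref{eq:W}) is linear and still holds, but now
$W=\kappa\,e^{i\theta}\sqrt{X\bar{X}}$ with $\kappa\le1$. Averaging
over the cell with weight $\epsilon_1|a|^2$, we have
$W/X=\langle\lambda\rangle$ and $\bar{X}/X=\langle|\lambda|^2\rangle$,
so that
\begin{equation}
  \label{eq:kappa}
  1-\kappa^2=\frac{\langle|\lambda-\langle\lambda\rangle|^2\rangle}
  {\langle|\lambda|^2\rangle}.
\end{equation}
If $\kappa$ is free in each cell, the change
$(x,y,W)\to(kx,ky,W/k)$ with $k>1$ leaves all the slopes unaltered.
The linear terms thus cannot fix the scale of $x$ and $y$ in a fit
with free binned phase parameters, an option examined in
Ref.~\cite{TW}. Some smoothness of the amplitudes is therefore
necessary. We now show that it is also sufficient, although small
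cells contain few events.

Let $\vartheta$ stand for the seven parameters $\ln|x|$, $\ln|y|$,
$\ln\rho$ and $L$, the last counted in units of order $|z|$. Assign to
event $i$ the vector $\mathbf{t}_i=(1,0)^T$ or $(0,1)^T$, according to
its tag. Let $\omega_i(\vartheta)$ be the right side of
Eq.~(\ref{eq:W}) with $\bY$ replaced by $[w(\tau_i)-L]\,\mathbf{t}_i$.
In a cell with $m$ observed $D^0$ tags and $\bar{m}$ observed
$\bar{D}^0$ tags, we form
\begin{equation}
  \label{eq:g}
  g(\vartheta)=\frac{1}{2X\bar{X}}
  \Big[\sum_{i\neq j}\omega_i\,\omega_j^*-m\,\bar{m}\Big].
\end{equation}
Omitting the terms $i=j$ removes the bias that comes from squaring a
fluctuating slope.

For a Poisson sample of intensity $\mu$, a sum $\sum_{i\ne j}k_{ij}$
with a symmetric kernel has mean $\iint k\,d\mu\,d\mu$ and variance
\begin{equation}
  \label{eq:pairs}
  4\int\Big(\int k\,d\mu\Big)^2d\mu+2\iint k^2\,d\mu\,d\mu .
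\end{equation}
The two terms come from pairs that share one event and two events.
Since $\omega_i$ is of order $1/|z|$, the fluctuation of $m\bar{m}$
can be ignored. At the true $\vartheta$ we obtain, to leading order in
$|z|$,
\begin{equation}
  \label{eq:moments}
  \mathrm{E}\,g=-\frac{1-\kappa^2}{2},\qquad
  \mathrm{Var}\,g=\kappa^2s^2+\frac12\tr\Sigma^2 .
\end{equation}
Here $\Sigma$ is the covariance matrix of the real and imaginary parts
of $\sum_i\omega_i/\sqrt{X\bar{X}}$, and
$s^2=\mathbf{e}^T\Sigma\,\mathbf{e}$ is its component along
$\mathbf{e}=(\cos\theta,\sin\theta)^T$. The measured $Y$ and $\bar{Y}$
are independent, with variances $X/\sigma_\tau^2$ and
$\bar{X}/\sigma_\tau^2$. Eq.~(\ref{eq:W}) then gives
\begin{align}
  s^2=\frac{1}{4x^2y^2\sigma_\tau^2}
  \Big[&\frac{(x\cos\theta-y\sin\theta)^2}{\rho^2\bar{X}}\nn\\
  &+\frac{\rho^2(x\cos\theta+y\sin\theta)^2}{X}\Big].
  \label{eq:s}
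\end{align}
For $\kappa=1$, the gradient of $\mathrm{E}\,g$ is
$J=\partial\ln|W|/\partial\vartheta$, taken at fixed data. By
Eq.~(\ref{eq:W}), its first three components are
\begin{equation}
  \label{eq:J}
  J_x=-\sin^2\theta,\quad J_y=-\cos^2\theta,\quad
  J_\rho=\frac{|z|^2}{2xy}\sin2\theta ,
\end{equation}
and the four belonging to $L$ are linear in $\cos\theta$ and
$\sin\theta$.

We estimate $\vartheta$ by solving the seven equations
\begin{equation}
  \label{eq:est}
  \sum_b h_b\,g_b(\vartheta)=0,
\end{equation}
where $b$ labels the cells. The weight vectors $h_b$ are fixed
beforehand, and absorb the factor $1/2X\bar{X}$ of Eq.~(\ref{eq:g}).
As $\kappa\to1$ the true parameters satisfy Eq.~(\ref{eq:est}) on
average for any weights, so that a poor choice costs only precision.
With $h_b=J_b/s_b^2$, the linearized solution is
\begin{equation}
  \label{eq:I}
  \delta\vartheta=-I^{-1}\sum_b\frac{J_b\,g_b}{s_b^2},\qquad
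  I=\sum_b\frac{J_bJ_b^T}{s_b^2}.
\end{equation}

The matrix $I$ is nonsingular in the limit of small cells. Indeed, a
null vector would give a variation $\delta Q$ that vanishes on all the
data. By the uniqueness shown above, $\delta Q$ would be a multiple of
$Q$. But
$\delta Q=\bY^T\delta G\,\bY-2\,\bY^TG\,\delta L\,\bX$ contains no
term $X\bar{X}$. The multiple is therefore zero, and
$\delta G=\delta L=0$.

Now consider $N$ events in a region where $\lambda$ is Lipschitz
continuous and covers an open set. Suppose that $|\lambda|$ and the
event density are bounded there from above and away from zero. Divide
the region into $n_c$ cells of equal area and of diameter of order
$n_c^{-1/2}$, and put $\nu=N|z|^2$. Then $I$ is of order $\nu$, while
$s^2$ and $\Sigma$ are of order $n_c/\nu$. By Eq.~(\ref{eq:kappa}),
$1-\kappa^2={\cal O}(1/n_c)$. Eqs.~(\ref{eq:moments}) and (\ref{eq:I})
give
\begin{align}
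  \mathrm{E}\,\delta\vartheta&={\cal O}(1/n_c),\nn\\
  \mathrm{Cov}\,\delta\vartheta&=I^{-1}
  \big[1+{\cal O}(n_c/\nu)+{\cal O}(1/n_c)\big].
  \label{eq:rate}
\end{align}
Hence, whenever
\begin{equation}
  \label{eq:window}
  \sqrt{\nu}\ll n_c\ll\nu ,
\end{equation}
the bias is negligible beside the statistical error, and the
covariance is $I^{-1}$. For $n_c=\nu^{2/3}$ the mean square error
differs from this limit by a fraction of order $\nu^{-1/3}$. The
linearization is justified because $g$ is smooth in $\vartheta$ and,
again by Eq.~(\ref{eq:pairs}), the derivatives of the sum in
Eq.~(\ref{eq:est}) have relative fluctuations of order $\nu^{-1/2}$.

No model is needed even for the weights. With $n_c=\nu^{2/3}$, a
fraction $\nu^{-1/6}$ of the events measures $\bX$ and $\bY'$ in each
cell with a mean square relative error of order $\nu^{-1/6}$ or less.
Since the cone is unique, a least squares fit to this subsample
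converges to it. The fit supplies a starting point for
Eq.~(\ref{eq:est}), and weights that tend to $J_b/s_b^2$, at the cost
of a vanishing fraction of the data.

The covariance $I^{-1}$ cannot be improved upon. To see this we
construct a least favorable family of amplitudes, in the manner of
Stein~\cite{Stein}. At fixed yields, and to leading order in $|z|$,
the time distributions carry Fisher information $\sigma_\tau^2/X$ on
$Y$ and $\sigma_\tau^2/\bar{X}$ on $\bar{Y}$. A change in the slopes
that displaces the reconstructed $W/\sqrt{X\bar{X}}$ by a vector
$\mathbf{v}$ thus carries information
$\mathbf{v}^T\Sigma^{-1}\mathbf{v}$. A change $\delta\vartheta$ of the
true parameters fixes the radial component,
$\mathbf{e}\cdot\mathbf{v}=-J\cdot\delta\vartheta$. The tangential
component can be given any value by changing the unknown phase
$\theta$. The Cauchy--Schwarz inequality gives
\begin{equation*}
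  \mathbf{v}^T\Sigma^{-1}\mathbf{v}\ge
  (J\cdot\delta\vartheta)^2/s^2 ,
\end{equation*}
with equality for $\mathbf{v}\propto\Sigma\,\mathbf{e}$. The phase
change that achieves equality is as smooth in $f$ as $\lambda$ is, so
it defines an allowed family of amplitudes. The Fisher matrix of this
family is $I$. By the Cram\'er--Rao inequality, no estimator that is
unbiased for all smooth amplitudes has a smaller covariance.

An approximate model $\lambda_0(f)$ can still be useful as a
reference, as it is in unbinned measurements of
$\gamma$~\cite{unbinned}. In Eq.~(\ref{eq:g}), divide each $\omega_i$
by $\lambda_0(f_i)$, and count each $\bar{D}^0$ tag in $\bar{m}$ with
weight $|\lambda_0(f_i)|^{-2}$. Eq.~(\ref{eq:kappa}) then holds with
$\lambda$ replaced by $\lambda/\lambda_0$. The rapid phase motion
across a known resonance no longer causes a bias. Only the variation
of the model's error inside a cell does so, and it enters
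quadratically.

We now evaluate the errors for an idealized Dalitz plot. Take
$x,y>0$, $\rho=1$ and $\sigma_\tau=1$. Let a cell with $n$ events have
$X=n\cos^2\chi$ and $\bar{X}=n\sin^2\chi$, so that $d=\sin2\chi$. We
take $d$ to be constant, with $\chi$ and $\pi/2-\chi$ equally
populated and $\theta$ uniformly distributed for each.
Eq.~(\ref{eq:s}) becomes
$s^2=|xe^{i\chi}\cos\theta-ye^{-i\chi}\sin\theta|^2/(nx^2y^2d^2)$, or
\begin{equation*}
  \frac{1}{s^2}=nxyd\,\frac{1-|u|^2}{|e^{2i\theta}-u|^2},\quad
  u=\frac{y^2-x^2+2ixy\cos2\chi}{F},
\end{equation*}
where $F=|z|^2+2xyd$ and $1-|u|^2=4xyd/F$.

This is a Poisson kernel. The total weight is $\sum_b s_b^{-2}=Nxyd$,
the weighted average of $e^{2ik\theta}$ is $u^k$ for $k\ge0$, and odd
harmonics average to zero. Leaving $L$ free therefore costs nothing.
The two values of $\chi$ give $u$ and $u^*$, so that $\rho$ also
decouples from $x$ and $y$. The averages that remain are
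\begin{gather*}
  \langle\cos2\theta\rangle=\frac{y^2-x^2}{F},\qquad
  \mathrm{Var}\cos2\theta=\frac{2xyd}{F},\\
  \langle\sin^22\theta\rangle=\frac{2xy\,(d|z|^2+2xy)}{F^2}.
\end{gather*}
From Eqs.~(\ref{eq:J}) and (\ref{eq:I}), the variances of $\ln x$ and
$\ln y$ are
$\langle(1\pm\cos2\theta)^2\rangle/(Nxyd\,\mathrm{Var}\cos2\theta)$,
and that of $\ln\rho$ is $1/(Nxyd\,\langle J_\rho^2\rangle)$. Thus
\begin{align}
  N\sigma^2(x)&=\frac{x}{yd}+\frac{2(y+xd)^2}{d^2F},\nn\\
  N\sigma^2(y)&=\frac{y}{xd}+\frac{2(x+yd)^2}{d^2F},\nn\\
  N\sigma^2(|q/p|)&=\frac{2F^2}{d\,|z|^4(d|z|^2+2xy)}.
  \label{eq:errors}
\end{align}
If every phase were known, with the yields still free,
Eqs.~(\ref{eq:Y}) would give the information $\sum_b n\sin^2\theta=N/2$
on $x$, that is, $N\sigma^2(x)=2$. For $d=1$ our result is
$N\sigma^2(x)=2+x/y$. In that case, at the measured $x/y$, complete
ignorance of the phases raises the error by only $16\%$.

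For $\kspp$ we take $d=2/3$. This is the mean of $2|W|/(X+\bar{X})$
over the eight bin pairs in Table~3 of Ref.~\cite{flip}. With
$x=4.2\times10^{-3}$ and $y=6.2\times10^{-3}$, the errors on $x$, $y$
and $|q/p|$ are $2.2/\sqrt{N}$, $2.4/\sqrt{N}$ and $300/\sqrt{N}$.
LHCb collected $3\times10^7$ events in $5.4\,$fb$^{-1}$~\cite{LHCb21},
and its yield per unit luminosity has since nearly
tripled~\cite{Anelli}. We therefore consider $N=5\times10^9$,
corresponding to $300\,$fb$^{-1}$, for which
\begin{gather*}
  \sigma(x)=3.2\times10^{-5},\qquad \sigma(y)=3.4\times10^{-5},\\
  \sigma(|q/p|)=0.004 .
\end{gather*}

The effect of finite cells can be judged in the same example. The
eigenvalues of $\Sigma^{-1}$ are the extreme values of $1/s^2$, namely
$5.0\times10^{-5}\,n$ and $6.0\times10^{-6}\,n$. The last term of
Eq.~(\ref{eq:moments}) thus raises the variances by a fraction of at
most $7\times10^5/n$, or $14\%$ for $1000$ cells. A common value of
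$\kappa$ multiplies the fitted $x$ and $y$ by $\kappa$. The bias on
$x$ is then below its statistical error if the relative r.m.s.
variation of $\lambda/\lambda_0$ within a cell is less than $0.12$.

These figures may be compared with those of the earlier methods.
Ref.~\cite{Sinha} takes $|z|^2$ from a DCS rate
$N_{\rm CF}\,e^{-\tau}(r^2+ry'\tau+|z|^2\tau^2/4)$, where $N_{\rm CF}$
is the Cabibbo favored yield. With $r$ and $y'$ free, only the part of
$\tau^2$ orthogonal to $1$ and $\tau$ is useful. This is
$\tau^2-4\tau+2$, whose mean square is $4$. The information on $|z|^2$
is therefore $N_{\rm CF}/4r^2$, to leading order in $|z|/r$. Even with
$y$ known exactly,
\begin{equation*}
  \sigma(x)=\frac{r}{x\sqrt{N_{\rm CF}}}\simeq\frac{14}{\sqrt{N_{\rm CF}}}
\end{equation*}
for $K\pi$, where $r=0.059$. That method needs about $40$ times as
many events for the same error, which the larger $K\pi$ yield partly
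offsets.

For the binned method, Ref.~\cite{TW} found that the CLEO phases
contribute an error of $12\%$ of $x$. The full BESIII sample is about
$25$ times larger~\cite{BJM}. A rough statistical scaling then puts
the floor near $1\times10^{-4}$, three times the error found above.

Our numbers are statistical errors for an idealized Dalitz plot, and
we have not simulated an experiment. Backgrounds, wrong tags and the
Dalitz resolution, which lowers $\kappa$, must be corrected for. Any
correlation between decay time and Dalitz position in the efficiency
must be known or parameterized. The bin-flip ratios largely cancel
this correlation, and are more robust in that respect, although the
present LHCb trigger has reduced it substantially~\cite{Anelli}. With
several million events per cell, the method is suited to samples of
order $10^9$ and above. We claim no gain in statistical precision on
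$\phi$ or $|q/p|$ over analyses that assume CP conserving decays.

In summary, the terms linear in time in one tagged three-body mode fix
$x$, $y$, $|q/p|$ and $\phi$, up to one unavoidable sign. The
amplitude model, the threshold phases and the quadratic terms required
by earlier methods are replaced by the smoothness of the amplitudes
and a factorizing efficiency. The results for $x$, $y$ and $|q/p|$
hold for any direct CP violation and any $\phi$. For large samples the
estimator of Eq.~(\ref{eq:est}) has the smallest errors possible with
unknown phases. In our example these are about $3\times10^{-5}$ on $x$
and $y$ for $5\times10^9$ events.

\end{document}
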